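\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\affD}{\widehat{\mathcal{D}}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\affeps}{\widehat{\epsilon}}
\newcommand{\bPsi}{\overline{\Psi}}
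\newcommand{\htil}{\widetilde{h}}
\newcommand{\frc}[1]{\left\lceil\tfrac{#1}{2}\right\rceil}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\str}{str}

\title{A short proof of the recharge formula in type $C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof, free of computer calculations, of the theorem of Patimo and Torres on recharge statistics for crystals of type $C_2$, and we recover both of their formulas for the charge.
\end{abstract}
\tableofcontents

\section*{Introduction}

Consider the Lie algebra $\mathfrak{sp}_4(\bbC)$. For a dominant weight $\lam$, let $\calB(\lam)$ be the crystal of the simple module of highest weight $\lam$, and let $\calB(\lam)_\mu$ be its set of elements of weight $\mu$. When $\mu$ is dominant, the Kostka--Foulkes polynomial $K_{\lam,\mu}(q)$ is a $q$-analogue of $|\calB(\lam)_\mu|$. A \emph{charge} is a function $c$ on the elements of dominant weight such that
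\[K_{\lam,\mu}(q)=\sum_{T\in\calB(\lam)_\mu}q^{c(T)}.\]

The first charge, in type $A$, is due to Lascoux and Sch\"utzenberger \cite{LS}. Patimo \cite{Pat,PatA} recovered it from the geometry of the affine Grassmannian, using the atomic decomposition of crystals of Lecouvey and Lenart \cite{LL}. Patimo and Torres \cite{PT} carried out the same program in type $C_2$, and our purpose is to reprove their main theorem.

Atomic decompositions of characters in this type are also computed in \cite{BBP} and, at $q=1$, in \cite{HS}. A formula for type $C$ Kostka--Foulkes polynomials by energy functions has been announced in \cite{CKL}. These works concern $K_{\lam,\mu}$ alone, whereas the main theorem of \cite{PT} describes a whole sequence of polynomials beginning with $K_{\lam,\mu}$. We know of no proof of it other than the original one.

\subsection*{Recharges and wall crossing}

Let $IC_\lam$ be the intersection cohomology sheaf of the Schubert variety indexed by $\lam$ in the affine Grassmannian of the dual group. The maximal torus, extended by loop rotations, acts on this variety, and the fixed points are the weights $\mu\leq\lam$. For a regular cocharacter $\eta$ of the extended torus, let $\htil^\eta_\mu$ be the graded dimension of the hyperbolic localization of $IC_\lam$ at $\mu$, a class of degree $-i$ being counted as $q^{i/2}$. Following \cite{Pat}, a function $r:\calB(\lam)\to\frac12\bbZ$ is a \emph{recharge} for $\eta$ if
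\[\htil^\eta_\mu=\sum_{T\in\calB(\lam)_\mu}q^{r(T)}\qquad\text{for every weight }\mu.\]

Patimo and Torres consider cocharacters $\eta_0,\eta_1,\dots,\eta_\infty$ which lead from the Kazhdan--Lusztig (KL) chamber to a parabolic chamber, one wall at a time. Two facts from \cite{Pat}, valid for every reductive group, control the corresponding polynomials. At $\eta_0$ they are renormalized Kostka--Foulkes polynomials, and at each wall they change by a linear rule.

\subsection*{Results}

Every $T\in\calB(\lam)$ lies in an atom, whose highest weight is written $\zeta=\lam-2\pat(T)\varpi_1-\at(T)\varpi_2$. Three numbers are attached to $\mu=\wt(T)$ and $\zeta$ in Section \ref{sec:graphs}: an in-degree $\ell_m$ in a twisted Bruhat graph, a number $\calN_m$ of non-swappable edges, and the length $\affD_m$ of a staircase of such edges. We prove the following (cf.\ Theorem \ref{main}).

\begin{theorem*}[{\cite[Theorem 5.3]{PT}}]
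For all dominant $\lam$ and all $m\in\bbN\cup\{\infty\}$, a recharge for $\eta_m$ is given by
\begin{align*}
r_m(T)={}&\langle\lam,\rho^\vee\rangle-\at(T)-2\pat(T)\\
&-\ell_m(\mu,\zeta)+\calN_m(\mu,\zeta)-\min\big(\at(T),\affD_m(\mu,\zeta)\big).
\end{align*}
\end{theorem*}

The atoms, the statistic $r_m$, and the idea of matching elements of different atoms along staircases all come from \cite{PT}, but no result of that paper is assumed. Besides the two facts from \cite{Pat}, we use only the Lusztig--Kato formula for $K_{\lam,\mu}$ and Littelmann's description of adapted strings. The proof is shorter for the following reasons.

\subsubsection*{Starting from the KL chamber}
The induction in \cite{PT} descends from $m=\infty$. Its first step is to express $r_\infty$ through crystal operators. This takes explicit formulas for $\at$, $\calN_\infty$ and $\affD_\infty$, a long case analysis, and a tropical identity checked by computer. The wall crossing rule is invertible, however, so we may start at $m=0$ instead. There the claim follows from an alternating sum with three terms (Proposition \ref{expansion}), and no computation in the parabolic chamber is needed.

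\subsubsection*{Lost arrows}
In place of the arrows which reach $\mu$ from inside the weight polytope, we count those which come from outside. This number is a sum of three explicit maxima. A single identity between maxima then classifies the swappable edges, without any subdivision of the polytope into regions (Proposition \ref{classification}). The same identity compares the two ends of a staircase (Proposition \ref{links}).

\subsubsection*{The charge}
The case $m=0$ gives the charge $c(T)=\langle\lam-\wt(T),\rho^\vee\rangle-\at(T)-2\pat(T)$. The second formula of \cite{PT}, namely $c=\eps_1+\eps_2+\eps_{12}+\affeps_{21}$, also rests there on the computer calculation. In Section \ref{sec:alternative} we derive it in a few lines from the strings for the reduced word $s_1s_2s_1s_2$.

\section{The root system and Kostka--Foulkes polynomials of type \texorpdfstring{$C_2$}{C2}}

\subsection{Weights and octagons}

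We use orthogonal coordinates on the weight lattice $X=\bbZ^2$, so that $\varpi_1=(1,0)$ and $\varpi_2=(1,1)$. The Weyl group $W$ acts by signed permutations. The positive roots are
\[\alpha_1=(1,-1),\quad \alpha_2=(0,2),\quad \alpha_{12}=2\alpha_1+\alpha_2=2\varpi_1,\quad \alpha_{21}=\alpha_1+\alpha_2=\varpi_2,\]
and their coroots take the values $x-y$, $y$, $x$ and $x+y$ on $(x,y)$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. We write $\lam_i=\langle\lam,\alpha_i^\vee\rangle$, we denote by $X_+$ the set of dominant weights, and we denote by $\mu^+$ the dominant weight in $W\mu$. The set $\bbN$ contains $0$.

For $\zeta\in X_+$, the relation $\mu\leq\zeta$ means that $\mu$ lies in the convex hull of $W\zeta$ and that $\zeta-\mu$ lies in the root lattice. For $\zeta=n\varpi_1+k\varpi_2$ and $\mu=(x,y)$ this reads
\begin{equation}\label{octagon}
|x|\leq n+k,\qquad |y|\leq n+k,\qquad |x|+|y|\leq n+2k,\qquad x+y\equiv n \bmod 2.
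\end{equation}
If $\mu$ is dominant, it is equivalent to $\zeta-\mu\in\bbN\alpha_1+\bbN\alpha_2$.

\subsection{The atomic expansion}

For $\lam,\mu\in X_+$ the Lusztig--Kato formula \cite{Lus,Kat} states that
\begin{equation}\label{kato}
K_{\lam,\mu}(q)=\sum_{w\in W}\det(w)\,\wp_q\big(w(\lam+\rho)-\mu-\rho\big).
\end{equation}
Here the coefficient of $q^j$ in $\wp_q(\beta)$ counts the partitions of $\beta$ into $j$ positive roots. At $q=1$ this is Kostant's formula for $|\calB(\lam)_\mu|$.

\begin{definition}
A pair $(p,a)\in\bbN^2$ is \emph{admissible} for $\lam\in X_+$ if $2p\leq\lam_1$, $a\leq\lam_2$, and $a$ is even in case $2p=\lam_1$. We put $\lam^{p,a}:=\lam-2p\varpi_1-a\varpi_2$.
\end{definition}

The next formula is known. It is obtained in the Hecke algebra in \cite{BBP}, and again in \cite[\S 1.2]{PT} from the pre-canonical bases of \cite{LPP}. We read it off \eqref{kato}.

\begin{proposition}\label{expansion}
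For $\lam,\mu\in X_+$ we have
\[K_{\lam,\mu}(q)=\sum_{\substack{(p,a)\text{ admissible}\\ \mu\leq\lam^{p,a}}}q^{\langle\lam-\mu,\rho^\vee\rangle-2p-a}.\]
\end{proposition}

\begin{proof}
Both sides vanish unless $\lam-\mu=i\alpha_1+j\alpha_2$ with $i,j\in\bbN$. As $\mu$ is dominant, we have $2i\leq\lam_1+2j$ and $2j\leq\lam_2+i$, and hence $i\leq\lam_1+\lam_2$. Put $u=q^{-1}$, write $[E]=\sum_{(p,a)\in E}u^{2p+a}$ for $E\subset\bbN^2$, and let
\[\Delta(i,j)=\{(p,a)\in\bbN^2\mid 2p+a\leq i,\ p+a\leq j\}.\]
A partition of $i\alpha_1+j\alpha_2$ is determined by the multiplicities $(p,a)\in\Delta(i,j)$ of $\alpha_{12}$ and $\alpha_{21}$, and it has $i+j-2p-a$ parts. An element $w$ contributes to \eqref{kato} only if $w(\lam+\rho)$ has positive first coordinate and positive sum of coordinates, that is, only if $w\in\{1,s_2,s_1\}$. Therefore
\begin{equation}\label{threeterms}
u^{i+j}K_{\lam,\mu}=[\Delta(i,j)]-u^{\lam_2+1}[\Delta(i,j-\lam_2-1)]-u^{\lam_1+1}[\Delta(i-\lam_1-1,j)].
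\end{equation}

An admissible pair lies in $\Delta(i,j)$ exactly when $\mu\leq\lam^{p,a}$. So we must show that the last two terms remove the pairs which are not admissible. These pairs form the sets
\[E_2=\{a>\lam_2\},\qquad E_1=\{2p>\lam_1\}\cup\{2p=\lam_1,\ a\text{ odd}\},\]
which do not meet inside $\Delta(i,j)$ because $i\leq\lam_1+\lam_2$.

If $a>\lam_2$ and $p+a\leq j$, then $2p+a\leq 2j-a\leq i$. Hence adding $\lam_2+1$ to $a$ is a bijection $\Delta(i,j-\lam_2-1)\to\Delta(i,j)\cap E_2$. This accounts for the second term.

If $2p\geq\lam_1$ and $2p+a\leq i$, then $p+a\leq i-\lam_1/2\leq j$. Hence $[\Delta(i,j)\cap E_1]$ is the part of degree at most $i$ of the series $[E_1]$. Since $i-\lam_1-1\leq j$, the third term of \eqref{threeterms} removes the part of degree at most $i$ of $u^{\lam_1+1}[\bbN^2]$. The two series agree. This is clear for odd $\lam_1$, and for even $\lam_1$ we have
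\[[E_1]=\frac{u^{\lam_1+2}}{(1-u)(1-u^2)}+\frac{u^{\lam_1+1}}{1-u^2}=\frac{u^{\lam_1+1}}{(1-u)(1-u^2)}.\qedhere\]
\end{proof}

\section{Crystals, preatoms and atoms}

\subsection{String coordinates}

For $T\in\calB(\lam)$, let $\eps_i(T)$ and $\phi_i(T)$ be the number of times the crystal operators $e_i$ and $f_i$ can be applied to $T$. The reflection $s_1$ acts on $\calB(\lam)$ by reversing the $f_1$-strings. The \emph{adapted string} $\str_1(T)=(b_1,b_2,b_3,b_4)$ lists the exponents found by applying $e_1,e_2,e_1,e_2$ to $T$ in turn, each as often as possible. The order $e_2,e_1,e_2,e_1$ gives $\str_2(T)=(c_1,c_2,c_3,c_4)$. Thus
\[\lam-\wt(T)=(b_1+b_3)\alpha_1+(b_2+b_4)\alpha_2=(c_2+c_4)\alpha_1+(c_1+c_3)\alpha_2.\]
We abbreviate
\[b^*:=\lam_1-b_1+2b_2-2b_3+2b_4=\phi_1(T),\qquad c^*:=\lam_1-c_2+2c_3-2c_4.\]

\begin{theorem}[{\cite[Proposition 1.5 and \S 2]{Lit}}]\label{strings}
The map $\str_1$ is a bijection from $\calB(\lam)$ onto the set of points of $\bbZ^4$ at which the eight expressions
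\begin{gather}
b_1,\quad b^*,\quad 2b_2-b_3,\quad b_3-2b_4,\quad \lam_1-b_3+2b_4,\label{bforms}\\
b_4,\quad \lam_2-b_4,\quad \lam_2-b_2+b_3-2b_4\notag
\end{gather}
are non-negative. The same holds for $\str_2$ and the eight expressions
\begin{gather}
c_4,\quad \lam_1-c_4,\quad c^*,\label{cforms}\\
c_1,\quad c_2-c_3,\quad c_3-c_4,\quad \lam_2-c_3+c_4,\quad \lam_2-c_1+c_2-2c_3+c_4.\notag
\end{gather}
The two strings of an element are related by
\begin{equation}\label{transition}
c_1=\max(b_4,\ b_3-b_2,\ b_2-b_1),\qquad c_4=\min(b_1,\ 2b_2-b_3,\ b_3-2b_4).
\end{equation}
\end{theorem}

\subsection{The two embeddings}

We recall the maps of \cite[\S 3]{PT} in string coordinates, and check the few properties that we need.

Define $\Phi:\calB(\lam)\to\calB(\lam+2\varpi_1)$ by adding $(1,1,1,0)$ to $\str_1$. By \eqref{transition}, this is the same as adding $(0,1,1,1)$ to $\str_2$. It raises each expression in the lines \eqref{bforms} and \eqref{cforms} by one and fixes the others. So $\Phi$ is a well-defined injection, and it preserves weights. Moreover, the largest $p$ such that $T$ is in the image of $\Phi^p$ is the minimum of the line \eqref{bforms}, and also of the line \eqref{cforms}. This $p$ is the \emph{preatomic number} $\pat(T)$. The \emph{principal preatom} is
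\[\calP(\lam):=\{T\in\calB(\lam)\mid\pat(T)=0\}.\]
It is stable under $s_1$, which exchanges $b_1$ with $b^*$ and fixes $b_2,b_3,b_4$.

For $T\in\calP(\lam)$, define $\Psi(T)$ by adding $(0,1,1,0)$ to $\str_2(T)$ if $c_4\in\{0,\lam_1\}$, and by adding $(0,0,1,1)$ otherwise.

\begin{lemma}
The map $\Psi$ is a weight-preserving injection $\calP(\lam)\to\calP(\lam+\varpi_2)$.
\end{lemma}

\begin{proof}
In the first case none of the eight expressions decreases, $c_4$ is unchanged, and $c^*$ becomes positive. In the second case $c^*=0$ both before and after. The only expressions which decrease are then $\lam_1-c_4$ and $c_2-c_3=(\lam_1-c_4)+(c_3-c_4)$; both are positive and drop by one. Hence $\Psi(T)\in\calP(\lam+\varpi_2)$, and the value of $c^*$ on $\Psi(T)$ tells the two cases apart. Weights are preserved since $\alpha_1+\alpha_2=\varpi_2$.
\end{proof}

Let $\bPsi$ be equal to $\Psi$ on the elements with $\wt(T)_1\leq0$, and to $s_1\Psi s_1$ on the others. It is again a weight-preserving injection. Let $\calA(\lam)$ be the complement in $\calP(\lam)$ of the image of $\bPsi$ if $\lam_1>0$, and of the image of $\bPsi^2$ if $\lam_1=0$. Here $\calP(\nu)$ is empty if $\nu\notin X_+$. By construction,
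\[\calB(\lam)=\bigsqcup_{(p,a)\text{ admissible}}\Phi^p\,\bPsi^a\big(\calA(\lam^{p,a})\big).\]
The parts are the \emph{atoms}. If $T$ lies in the atom indexed by $(p,a)$, then $\pat(T)=p$, and $\at(T):=a$ is the \emph{atomic number} of $T$. (This is the description of $\at$ in the introduction and in \S 5.2 of \cite{PT}. In particular, $\at(T)$ is even when $2\pat(T)=\lam_1$.)

\begin{proposition}\label{atoms}
The map $T\mapsto(\wt(T),\pat(T),\at(T))$ is a bijection from $\calB(\lam)$ onto the set of triples $(\mu,p,a)$ with $(p,a)$ admissible and $\mu\leq\lam^{p,a}$.
\end{proposition}

\begin{proof}
By Proposition \ref{expansion} at $q=1$ and by $W$-invariance, $|\calB(\lam)_\mu|$ is the number of admissible pairs with $\mu\leq\lam^{p,a}$, for every $\mu\in X$. Subtracting the same identity for $\lam-2\varpi_1$, if this weight is dominant, shows that $|\calP(\lam)_\mu|$ counts those pairs with $p=0$. Subtracting the resulting identity for $\lam-\varpi_2$, or for $\lam-2\varpi_2$ if $\lam_1=0$, leaves only the pair $(0,0)$. So for every $\lam\in X_+$ the set $\calA(\lam)$ has exactly one element of each weight $\mu\leq\lam$.
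\end{proof}

This proposition is all that the proof of Theorem \ref{main} uses about the crystal.

\section{Swappable edges and lost arrows}

\subsection{Twisted graphs and their statistics}\label{sec:graphs}

The reflection attached to the affine root $J\delta-\alpha^\vee$ is
\begin{equation}\label{reflection}
\mu\mapsto\mu-(\langle\mu,\alpha^\vee\rangle+J)\alpha=s_\alpha(\mu+J\alpha).
\end{equation}
We call its fixed line its \emph{mirror} and $\alpha$ its \emph{direction}. In the \emph{Bruhat graph} $\Gamma_X$, two distinct weights are joined by an edge if an affine reflection exchanges them. The edge is labeled by this reflection, or by its positive root. It starts on the side of the mirror which contains the fundamental alcove $\{-1<\langle\,\cdot\,,\alpha^\vee\rangle<0\text{ for all }\alpha>0\}$. We write $\mu<t\mu$ if there is an edge $\mu\to t\mu$.

For $\zeta\in X_+$, let $\Gamma_\zeta$ be the subgraph on the weights $\mu\leq\zeta$. These weights form a lower interval in the Bruhat order, so an edge which ends in $\Gamma_\zeta$ also starts in $\Gamma_\zeta$ (see \cite[\S 1]{Pat}).

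The walls crossed in \cite{PT} are those of the following roots $\beta_m$, with reflections $t_m$, where $J\geq1$:
\begin{align*}
\beta_{2J-1}&=J\delta-\alpha_{21}^\vee, & t_{2J-1}(x,y)&=(-J-y,\,-J-x),\\
\beta_{4J-2}&=J\delta-\alpha_{12}^\vee, & t_{4J-2}(x,y)&=(-2J-x,\,y),\\
\beta_{4J}&=J\delta-\alpha_{2}^\vee, & t_{4J}(x,y)&=(x,\,-2J-y)=:v_J(x,y).
\end{align*}
Note that $\mu<t_m\mu$ exactly when $\mu$ lies strictly on the same side of the mirror as the origin. The \emph{twisted graphs} $\Gamma^m_X$ and $\Gamma^m_\zeta$ are obtained by reversing the edges labeled $t_1,\dots,t_m$. Let $\ell_m(\mu)$ and $\ell_m(\mu,\zeta)$ be the number of arrows ending at $\mu$ in these two graphs.

\begin{lemma}\label{length}
If $t=t_{m+1}$ and $\mu<t\mu$, then
\[\ell_m(t\mu)=\ell_{m+1}(\mu)=\ell_m(\mu)+1=\ell_{m+1}(t\mu)+1.\]
\end{lemma}

\begin{proof}
The path $z(s)=-\frac14(s+2,s)$, for $s>0$, starts in the fundamental alcove. It crosses the mirror of $t_j$ at $s=j$ and meets no other mirror. So $\Gamma_X^m$ is oriented away from the alcove containing $z(m+\frac12)$. The reflection $t$ exchanges this alcove with the next one, hence it exchanges $\Gamma_X^m$ and $\Gamma_X^{m+1}$. This gives the outer equalities, and the middle one is clear.
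\end{proof}

\begin{definition}[{\cite[\S 4]{PT}}]\label{statistics}
Let $\zeta\in X_+$ and $\mu\leq\zeta$.
\begin{enumerate}
\item An edge $\mu\to t_{m+1}\mu$ of $\Gamma_\zeta$ is \emph{swappable} if $\ell_m(t_{m+1}\mu,\zeta)=\ell_m(\mu,\zeta)+1$. Otherwise it is \emph{non-swappable}, or \emph{NS}.
\item $\calN_m(\mu,\zeta)$ is the number of NS edges $\mu\to t_j\mu$ of $\Gamma_\zeta$ with $j\leq m$.
\item A \emph{staircase} of length $g\geq1$ over $(\mu,\zeta)$ is a sequence of edges $\mu\to\mu-(j+i)\alpha$, for $1\leq i\leq g$, whose $i$-th member is an NS edge of $\Gamma_{\zeta+i\varpi_2}$. Here $\alpha$ is a positive root, $j\in\bbN$, and we require that either $j=0$ or $\mu\to\mu-j\alpha$ is a swappable edge of $\Gamma_\zeta$.
\item $\affD_m(\mu,\zeta)$ is the greatest length of a staircase over $(\mu,\zeta)$ with all labels among $t_1,\dots,t_m$. It is $0$ if there is no such staircase.
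\end{enumerate}
\end{definition}

\subsection{Lost arrows}

For $\mu\leq\zeta$ put
\[\calL_m(\mu,\zeta):=|\{j\leq m\mid t_j\mu\not\leq\zeta\}|.\]
Every edge of $\Gamma_X$ between $\mu$ and a weight outside $\Gamma_\zeta$ starts at $\mu$. So in $\Gamma_X^m$ it ends at $\mu$ exactly when it has been reversed, and we get
\begin{equation}\label{lost}
\ell_m(\mu,\zeta)=\ell_m(\mu)-\calL_m(\mu,\zeta).
\end{equation}
By Lemma \ref{length}, for an edge of $\Gamma_\zeta$ we have
\begin{equation}\label{criterion}
\mu\to t_{m+1}\mu\text{ is swappable}\iff\calL_m(\mu,\zeta)=\calL_m(t_{m+1}\mu,\zeta).
\end{equation}

For the rest of this section we fix $n\in\bbN$ and take $\zeta=n\varpi_1+k\varpi_2$. We call $k\in\bbN$ the \emph{level} and write it in place of $\zeta$. The set of weights satisfying \eqref{octagon} is denoted by $O_k$, and we always write $\mu=(x,y)$.

\begin{remark}\label{symmetry}
Exchanging $x$ and $y$ preserves each $O_k$. It turns the sequence $(t_j)$ into the \emph{transposed} sequence, in which $t_{4J-2}$ and $t_{4J}$ trade places for every $J$. Taking \eqref{criterion} as the definition of swappability, we prove the remaining statements of this section for both sequences at once. We may then exchange $x$ and $y$ freely. Put $\theta=0$ for the original sequence and $\theta=1$ for the transposed one.
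\end{remark}

Split $\calL_m(\mu,k)=\calL^2+\calL^{12}+\calL^{21}$ according to the direction of $t_j$, and let $M_2,M_{12},M_{21}$ be the number of reflections of each direction among $t_1,\dots,t_m$. The image of $\mu$ under \eqref{reflection} lies in $O_k$ exactly when $\mu+J\alpha$ does, and this happens for an initial segment of values of $J\geq 1$. So \eqref{octagon} gives
\begin{align}
\calL^{12}&=\max\left(0,\ M_{12}+\frc{x-n-k},\ M_{12}+\tfrac{x-y-n}{2}-k,\ M_{12}+\tfrac{x+y-n}{2}-k\right),\label{L12}\\
\calL^{21}&=\max\left(0,\ M_{21}+\max(x,y)-n-k,\ M_{21}+\tfrac{x+y-n}{2}-k\right),\label{L21}
\end{align}
and $\calL^2$ is given by the formula symmetric to \eqref{L12}.

Suppose that $t_{m+1}=v_M$. Then $M_2=M-1$, $M_{12}=M-\theta$ and $M_{21}=2M-\theta$. In terms of the integers
\begin{align*}
P&=2M+x-n-k, & Q&=2M+\tfrac{x+y-n}{2}-k,\\
P'&=\lceil P/2\rceil, & R&=M+\tfrac{x-y-n}{2}-k,
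\end{align*}
the formulas \eqref{L12} and \eqref{L21} become
\begin{equation}\label{LPQR}
\calL_m(\mu,k)=\calL^2+\max(\theta,P',R,Q-M)+\max(\theta,P,P-x+y,Q)-2\theta.
\end{equation}

\begin{definition}
The \emph{threshold} of $\mu$ is the function of $k\in\bbZ$ given by
\[\kappa(k):=\max\left(-y,\ \tfrac{n-x-y}{2},\ \frc{k-y},\ \frc{n+k-x}\right).\]
\end{definition}

Clearly $\kappa(k+1)-\kappa(k)\in\{0,1\}$. Subtracting the four entries of $\kappa(k)$ from $M$ gives $Q-R$, $P-R$, $Q-P'$ and $P-P'$, in this order. Hence
\begin{equation}\label{key}
M-\kappa(k)=\min(P,Q)-\max(P',R).
\end{equation}

\subsection{The classification}

\begin{proposition}\label{classification}
Every edge of direction $\alpha_{21}$ with label in the sequence $(t_j)$ is swappable. An edge $\mu\to v_M\mu$ in $O_k$ is NS if and only if $M>\kappa(k)$. In that case, if $v_M=t_{m+1}$, we have
\begin{equation}\label{top}
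\calL_m(v_M\mu,k)=P+Q-2\theta.
\end{equation}
\end{proposition}

\begin{proof}
Let $t_{m+1}$ have mirror $x+y=-J$, and let $(x,y)$ be either end of an edge in $O_k$ with this label. Since the other end lies in $O_k$, we have $\calL^{21}=0$, $x+J\leq n+k$ and $x+y+2J\leq n+2k$. As $2M_{12}\leq J$, the second and fourth entries of \eqref{L12} are at most $0$. So $\calL^{12}$ depends only on $x-y$, and by symmetry so does $\calL^2$. The two ends have the same value of $x-y$, hence the edge is swappable by \eqref{criterion}.

Now let $t_{m+1}=v_M$. Since $v_M\mu\in O_k$, in \eqref{LPQR} we have $\calL^2=0$, $Q-M\leq0$ and $P-x+y\leq0$. The same argument applies at the other end of the edge, and replacing $y$ by $-2M-y$ fixes $P$ and exchanges $Q$ with $R$. Thus
\begin{align*}
\calL_m(\mu,k)&=\max(\theta,P',R)+\max(\theta,P,Q)-2\theta,\\
\calL_m(v_M\mu,k)&=\max(\theta,P',Q)+\max(\theta,P,R)-2\theta.
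\end{align*}
Here $Q-R=M+y>0$, because $\mu<v_M\mu$.

If $P\leq1$, then $\max(\theta,P')=\max(\theta,P)$ and the edge is swappable. Also $P\leq P'$, so $M\leq\kappa(k)$ by \eqref{key}.

If $P\geq2$, then $\theta\leq P'<P$, and we can delete $\theta$ from the maxima. The function $F(z)=\max(P',z)-\max(P,z)$ has slope $1$ on $[P',P]$ and slope $0$ elsewhere. So
\[\calL_m(v_M\mu,k)-\calL_m(\mu,k)=F(Q)-F(R)\]
is the length of $[P',P]\cap[R,Q]$. By \eqref{key}, it is positive if and only if $M>\kappa(k)$. When it is positive we have $Q>P'$ and $P>R$, which gives \eqref{top}.
\end{proof}

From the last two entries of $\kappa$ and from \eqref{octagon} we see that
\begin{equation}\label{necessary}
\mu\to v_M\mu\text{ is NS at level }k\quad\Longrightarrow\quad k<y+2M\leq n+k<x+2M.
\end{equation}
In particular, NS edges exist only if $n>0$. Those starting at $\mu$ have direction $\alpha_2$ if $x>y$ and direction $\alpha_{12}$ if $x<y$, and there are none if $x=y$.

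\begin{lemma}\label{vanishing}
Let $t=t_{m+1}$ and let $\mu\to t\mu$ be an edge in $O_k$. Then $\calN_m$ and $\affD_m$ vanish at $(t\mu,k)$. If the edge is swappable, they also vanish at $(\mu,k)$.
\end{lemma}

\begin{proof}
Let the mirror of $t$ pass through $(-h,-h)$. Every $v_J$ among $t_1,\dots,t_m$ has $J\leq h$. By symmetry, it suffices to exclude NS edges with such a label $v_J$ at all levels $k'\geq k$.

The weight $t\mu=(x',y')$ lies beyond the mirror of $t$, so $\min(x',y')<-h\leq-J$. But an NS edge $t\mu\to v_Jt\mu$ would require $x'>y'>-J$.

Suppose that $\mu\to t\mu$ is swappable. If $t=v_h$, then $J\leq h\leq\kappa(k)\leq\kappa(k')$, and Proposition \ref{classification} applies. Otherwise one coordinate of $t\mu$ is $-2h-x$. Then $x+2J\leq x+2h\leq n+k'$, and \eqref{necessary} applies.
\end{proof}

\subsection{The two ends of a staircase}

\begin{lemma}\label{shape}
If $x>y$ and there is a staircase over $(\mu,k)$, then $\kappa(k)=\kappa(k+1)$, and the $i$-th edge of the staircase has label $v_{\kappa(k)+i}$.
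\end{lemma}

\begin{proof}
The labels are $v_{J+i}$, where either $J=-y$ or $\mu\to v_J\mu$ is swappable at level $k$. In both cases $J\leq\kappa(k)$. The first edge is NS at level $k+1$, so $\kappa(k)\leq\kappa(k+1)\leq J$.
\end{proof}

\begin{definition}
Let $t=t_{m+1}$ and $\mu<t\mu$. A level $k$ with $\mu\in O_k$ is \emph{linked} to the level $l$ in the following two cases:
\begin{itemize}
\item $l=k$, and $\mu\to t\mu$ is a swappable edge in $O_k$;
\item $l>k$, and $\mu\to t\mu$ is the last edge of a staircase of length $l-k$ over $(\mu,k)$.
\end{itemize}
\end{definition}

We fix a top level $B\in\bbN$. For $k\leq B$ and $\mu\in O_k$ we put
\[\tau_m(\mu,k):=k+\calL_m(\mu,k)+\calN_m(\mu,k)-\min\big(B-k,\affD_m(\mu,k)\big).\]

\begin{proposition}\label{links}
Let $t=t_{m+1}$ and $\mu<t\mu$.
\begin{enumerate}
\item Each level is linked to at most one level. If $t\mu\in O_l$, then exactly one level is linked to $l$.
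\item If $k$ is linked to $l\leq B$, then $\tau_m(\mu,k)=\tau_m(t\mu,l)$.
\item The difference $\tau_{m+1}(\mu,k)-\tau_m(\mu,k)$ is $0$ if $k$ is linked to some $l\leq B$, and is $1$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Whenever $\mu\to t\mu$ is NS at some level, we may assume by symmetry that $t=v_M$ and $x>y$. If $k$ is linked to $l=k+g$ with $g>0$, Lemma \ref{shape} then gives
\begin{equation}\label{linked}
g=M-\kappa(k),\qquad\affD_m(\mu,k)=g-1,\qquad\affD_{m+1}(\mu,k)=g.
\end{equation}

(1) By \eqref{linked}, a level $k$ is linked to at most one $l>k$. If it is, then $M>\kappa(k)$, so it is not linked to itself. If the edge is swappable at level $l$, then $l$ is the only level linked to $l$.

Suppose that the edge is NS at level $l$. The function $\gamma(k)=k-\kappa(k)$ on $\bbZ$ increases by steps of $0$ or $1$, is unbounded below, and satisfies $\gamma(l)>l-M$. So there is a unique integer $k$ with
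\[\gamma(k)=l-M<\gamma(k+1),\]
and $k<l$. By Lemma \ref{shape} and \eqref{linked}, no other level can be linked to $l$. We show that this one is.

Put $J=\kappa(k)=\kappa(k+1)$, so that $M-J=l-k$. Since $v_M\mu\in O_l$, the inequalities
\begin{equation}\label{descend}
y+2(J+i)\leq n+k+i,\qquad |x|+y+2(J+i)\leq n+2(k+i)
\end{equation}
hold for $i=l-k$, and hence for all $0\leq i\leq l-k$. Take $i=0$ in the second one. Together with $2J\geq n-x-y$ it gives $k\geq0$, and together with $2J\geq k-y$ it gives $|x|\leq n+k$. It follows that $2J=2\kappa(k+1)\geq n+k+1-x>0$. Since also $J\geq-y$, we have $y+2J\geq|y|$. Now \eqref{descend} shows that
\[\mu\in O_k\qquad\text{and}\qquad v_{J+i}\mu\in O_{k+i}\quad\text{for }0\leq i\leq l-k.\]
By Proposition \ref{classification}, either $J=-y$ or $\mu\to v_J\mu$ is swappable at level $k$. For $i\geq1$ the inequality $\gamma(k+i)>\gamma(k)$ says that $J+i>\kappa(k+i)$, so $\mu\to v_{J+i}\mu$ is NS at level $k+i$. These edges form the required staircase.

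(2) By Lemma \ref{vanishing} we have $\tau_m(t\mu,l)=l+\calL_m(t\mu,l)$. If $k=l$, the claim follows from the same lemma and \eqref{criterion}.

Let $g=l-k>0$, and compute $P,P',Q,R$ and $\calL^2$ at $(\mu,k)$. We saw in (1) that $v_{\kappa(k)}\mu\in O_k$. So the reflections $v_j$ with $j\leq\kappa(k)$ contribute neither to $\calL^2$ nor to $\calN_m(\mu,k)$, while those with $\kappa(k)<j<M$ contribute to exactly one of the two. By \eqref{linked},
\[\calL^2+\calN_m(\mu,k)=g-1=\min\big(B-k,\affD_m(\mu,k)\big),\]
and these terms cancel in $\tau_m(\mu,k)$. Next, \eqref{key} gives $\theta\leq g\leq P-P'\leq P'$, and $v_M\mu\in O_l$ gives $Q-M\leq g$. Since also $x>y$, the entries $\theta$, $Q-M$ and $P-x+y$ can be deleted from the maxima in \eqref{LPQR}. Using \eqref{key} once more, we find
\[\tau_m(\mu,k)=k+\max(P',R)+\max(P,Q)-2\theta=k+P+Q-g-2\theta.\]
Passing from level $k$ to level $l$ lowers both $P$ and $Q$ by $g$. So by \eqref{top},
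\[\tau_m(t\mu,l)=(k+g)+(P-g)+(Q-g)-2\theta,\]
which is the same number.

(3) When $m$ is replaced by $m+1$, the sum $\calL_m+\calN_m$ at $(\mu,k)$ is unchanged if $k$ is linked to itself, and grows by one otherwise. The labels of a staircase occur in the order of the sequence $(t_j)$, so $\affD_m(\mu,k)$ changes only if $k$ is linked to some $l>k$. In that case \eqref{linked} shows that $\min(B-k,\affD_m(\mu,k))$ grows by one if $l\leq B$, and is unchanged if $l>B$.
\end{proof}

\begin{example}
Let $n=B=3$, $\mu=(3,0)$ and $t=t_{12}=v_3$, so that $t\mu=(3,-6)\in O_3$. At the levels $0,1,2,3$ the threshold is $0,1,1,2$. Hence the edge is NS at level $3$, and the level linked to $3$ is $1$. We have $\tau_{11}(\mu,1)=1+9+0-1=9$ and $\tau_{11}(t\mu,3)=3+6=9$.
\end{example}

\section{Recharge and charge}

\subsection{The cocharacters and the wall crossing rule}

Fix $\lam\in X_+$. The hyperplanes defined by the labels of $\Gamma_\lam$ divide the space of cocharacters $(X\oplus\bbZ d)\otimes\mathbb{Q}$, where $d$ is dual to $\delta$, into chambers. The polynomials $\htil^\eta_\mu$ depend only on the chamber of $\eta$ \cite{Pat}.

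The cocharacters of \cite[\S 5.1]{PT} are $A_1\varpi_1+A_2\varpi_2+Cd$, with $0<A_1\ll A_2$ and $C>A_1$. As $C$ decreases from $+\infty$, the labels of $\Gamma_\lam$ which change sign are those among $\beta_1,\beta_2,\dots$, and they do so in this order. We index the family by this sequence, as in \cite[\S 6]{PT}. Thus $\eta_m$ is negative on the labels of $\Gamma_\lam$ which belong to $\{\beta_1,\dots,\beta_m\}$, and positive on the other labels. The KL chamber contains $\eta_0$. For large $m$ the chamber of $\eta_m$ is the parabolic one, which contains $\eta_\infty$. We write $\htil^m_\mu:=\htil^{\eta_m}_\mu$; this is $0$ unless $\mu\leq\lam$.

\begin{theorem}[{\cite[Proposition 1 and \S 2]{Pat}}]\label{geometry}
For every $\mu\in X$ we have
\begin{equation}\label{initial}
\htil^0_\mu=q^{\langle\mu^+,\rho^\vee\rangle-\ell_0(\mu)}K_{\lam,\mu^+}(q).
\end{equation}
Let $t=t_{m+1}$. If $t\mu=\mu$, then $\htil^m_\mu=\htil^{m+1}_\mu$. If $\mu<t\mu$, then
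\begin{equation}\label{crossing}
\htil^m_{t\mu}=q^{-1}\htil^{m+1}_{t\mu},\qquad\htil^m_\mu=\htil^{m+1}_\mu+(1-q^{-1})\htil^{m+1}_{t\mu}.
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{initial} is often quoted only for dominant $\mu$, where $\ell_0(\mu)=2\langle\mu,\rho^\vee\rangle$. The general case follows at once. In the KL chamber, hyperbolic localization is cohomology with compact support on the Bruhat cell of $\mu$. This cell is an affine space of dimension $\ell_0(\mu)$ inside the spherical orbit of $\mu^+$, along which the cohomology sheaves of $IC_\lam$ are constant. Hence $q^{\ell_0(\mu)}\htil^0_\mu$ depends only on $\mu^+$.

If $\beta_{m+1}$ is not a label of $\Gamma_\lam$, then $t\mu\not\leq\lam$ in \eqref{crossing}, and the rule just says that nothing changes.
\end{remark}

\subsection{Recharge statistics from the KL to the parabolic chamber}

\begin{definition}[{\cite[\S 5.2]{PT}}]
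For $T\in\calB(\lam)$, let $\mu=\wt(T)$, $p=\pat(T)$, $a=\at(T)$ and $\zeta=\lam^{p,a}$. Put
\[r_m(T):=\langle\lam,\rho^\vee\rangle-a-2p-\ell_m(\mu,\zeta)+\calN_m(\mu,\zeta)-\min\big(a,\affD_m(\mu,\zeta)\big).\]
Only edges of the finite graph $\Gamma_\lam$ enter this expression. So it is constant for large $m$, and its limit is $r_\infty(T)$.
\end{definition}

\begin{theorem}\label{main}
For every $m\in\bbN\cup\{\infty\}$, the function $r_m$ is a recharge for $\eta_m$.
\end{theorem}

\begin{proof}
It suffices to treat finite $m$. Put $S^m_\mu=\sum_{T\in\calB(\lam)_\mu}q^{r_m(T)}$. The relations \eqref{crossing} can be solved for $\htil^{m+1}$ in terms of $\htil^m$. So it is enough to show that the $S^m_\mu$ satisfy all the identities of Theorem \ref{geometry}.

We have $r_0(T)=\langle\lam,\rho^\vee\rangle-a-2p-\ell_0(\mu)$. Hence \eqref{initial} for $S^0_\mu$ follows from Propositions \ref{atoms} and \ref{expansion}.

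Call $k=\lam_2-\at(T)$ the level of $T$. By \eqref{lost},
\begin{equation}\label{rtau}
r_m(T)=\langle\lam,\rho^\vee\rangle-\lam_2-2p-\ell_m(\mu)+\tau_m(\mu,k),
\end{equation}
where $\tau_m$ is taken with $n=\lam_1-2p$ and $B=\lam_2$. Let $t=t_{m+1}$. At a weight where no edge of $\Gamma_X$ labeled $t$ starts, we have $\tau_{m+1}=\tau_m$ by definition. So $r_{m+1}=r_m$ on the elements whose weight is fixed by $t$.

Now let $\mu<t\mu$. By the same observation and Lemma \ref{length}, we have $r_m(T)=r_{m+1}(T)-1$ for $T\in\calB(\lam)_{t\mu}$. This is the first relation in \eqref{crossing}.

Let such an element $T$ have level $l$, and let $k$ be the level linked to $l$. Define $\psi(T)$ to be the element of weight $\mu$ and level $k$ with the same preatomic number $p$ as $T$. It exists by Proposition \ref{atoms}: the pair $(p,\lam_2-k)$ is admissible, since $k\neq l$ forces $n>0$ by \eqref{necessary}. In view of \eqref{rtau} and Lemma \ref{length}, the three parts of Proposition \ref{links} say that
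\begin{enumerate}
\item the map $\psi:\calB(\lam)_{t\mu}\to\calB(\lam)_\mu$ is injective;
\item $r_m(\psi(T))=r_m(T)+1=r_{m+1}(T)$;
\item $r_{m+1}=r_m-1$ on the image of $\psi$, and $r_{m+1}=r_m$ on the rest of $\calB(\lam)_\mu$.
\end{enumerate}
Therefore
\[S^m_\mu-S^{m+1}_\mu=(1-q^{-1})\sum_{T\in\calB(\lam)_{t\mu}}q^{r_m(\psi(T))}=(1-q^{-1})S^{m+1}_{t\mu},\]
which is the second relation in \eqref{crossing}.
\end{proof}

The proof also shows that $r_{m+1}(\psi(T))=r_{m+1}(T)-1$. So $\psi$ is a swapping function in the sense of \cite{Pat}. It is the one of \cite[\S 6]{PT}, where $l-k$ is called the elevation of the edge.

\begin{corollary}\label{charge}
A charge on $\calB(\lam)$ is given by
\[c(T)=r_0(T)+\langle\wt(T),\rho^\vee\rangle=\langle\lam-\wt(T),\rho^\vee\rangle-\at(T)-2\pat(T).\]
\end{corollary}

\begin{proof}
Combine the case $m=0$ of Theorem \ref{main} with \eqref{initial} for dominant $\mu$.
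\end{proof}

\begin{remark}
The statement of \cite[Corollary 5.4]{PT} has $\pat(T)$ in place of $2\pat(T)$. This is a misprint: the factor $2$ appears in the proof given there, and it is forced by $K_{2\varpi_1,0}=q^3+q$.
\end{remark}

\subsection{The charge in terms of crystal operators}\label{sec:alternative}

Let $T\in\calB(\lam)$ have dominant weight $\mu$, and let $p=\pat(T)$ and $a=\at(T)$. Put $\eps_{12}(T)=\eps_2(s_1T)$, and let $\affeps_{21}(T)$ be the largest $k$ such that $\mu+k\alpha_{21}\leq\lam^{p,a}$.

\begin{proposition}[{\cite[\S 6.1]{PT}}]
We have
\[c(T)=\eps_1(T)+\eps_2(T)+\eps_{12}(T)+\affeps_{21}(T).\]
\end{proposition}

\begin{proof}
Let $\str_1(T)=(b_1,b_2,b_3,b_4)$. Then $\lam-\mu=i\alpha_1+j\alpha_2$ with $i=b_1+b_3$ and $j=b_2+b_4$. We have $\str_1(s_1T)=(b^*,b_2,b_3,b_4)$, and $b^*\geq b_1$ because $\mu$ is dominant. Put $w=\max(b_4,b_3-b_2)$. Since $\eps_2=c_1$, formula \eqref{transition} gives
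\begin{align*}
(\eps_1+\eps_2+\eps_{12})(T)&=b_1+\max(w,b_2-b_1)+\max(w,b_2-b^*)\\
&=\max(b_2+w,\ b_1+2w,\ 2b_2-b^*)\\
&=\max\big(j,\ i-\min(b_1,\ 2b_2-b_3,\ b_3-2b_4,\ \lam_1-b_3+2b_4)\big)\\
&=\max(j,\ i-p).
\end{align*}
In the last step we used that $p$ is the minimum of the line \eqref{bforms}. The weights $\mu+k\alpha_{21}$ with $k\geq0$ are dominant, so
\[\affeps_{21}(T)=\min(j-p-a,\ i-2p-a)=\min(j,\ i-p)-p-a.\]
The total is $i+j-2p-a=c(T)$.
\end{proof}

\begin{thebibliography}{PatA}

\bibitem[BBP]{BBP} K.~Batistelli, A.~Bingham and D.~Plaza, \emph{Kazhdan--Lusztig polynomials for $\tilde B_2$}, arXiv:2102.01278.

\bibitem[CKL]{CKL} H.~Choi, D.~Kim and S.~J.~Lee, \emph{Lusztig's $q$-weight multiplicities and Kirillov--Reshetikhin crystals}, preprint.

\bibitem[HS]{HS} F.~de Mattos Chafik Hindi and W.~Sch\"utzer, \emph{Atomic decompositions of Lie characters and the dominant weight poset}, arXiv:2609.08024.

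\bibitem[Kat]{Kat} S.~Kato, \emph{Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula}, Invent. Math. 66 (1982), 461--468.

\bibitem[LS]{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Sur une conjecture de H.~O.~Foulkes}, C. R. Acad. Sci. Paris 286 (1978), A323--A324.

\bibitem[LL]{LL} C.~Lecouvey and C.~Lenart, \emph{Atomic decomposition of characters and crystals}, Adv. Math. 376 (2021), arXiv:1809.01262.

\bibitem[LPP]{LPP} N.~Libedinsky, L.~Patimo and D.~Plaza, \emph{Pre-canonical bases on affine Hecke algebras}, Adv. Math. 399 (2022), arXiv:2103.06903.

\bibitem[Lit]{Lit} P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups 3 (1998), 145--179.

\bibitem[Lus]{Lus} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983), 208--229.

\bibitem[Pat]{Pat} L.~Patimo, \emph{Charges via the affine Grassmannian}, arXiv:2106.02564.

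\bibitem[PatA]{PatA} L.~Patimo, \emph{The charge statistic in type $A$ via the affine Grassmannian}, arXiv:2412.10562.

\bibitem[PT]{PT} L.~Patimo and J.~Torres, \emph{Atoms and charge in type $C_2$}, arXiv:2303.15560.

\end{thebibliography}

\end{document}
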